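\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{\mathbf{R}}
\newcommand\E{\mathbf{E}}
\newcommand\G{\mathbf{G}}
\newcommand\Fq{\mathbf{F}_q}
\newcommand\A{\mathcal{A}}
\newcommand\D{\mathcal{D}}
\newcommand\Irr{\mathcal{P}}
\newcommand\Sq{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of the Green--Tao theorem in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L\^e's theorem that every set of positive relative upper density among the irreducible polynomials of $\Fq[t]$ contains a configuration $\{f+cg:\deg c<k\}$ with $g\neq0$. It uses no correlation condition, densification, Hahn--Banach theorem, Fourier analysis or zeta function.
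\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper goes back to the following result of Green and Tao \cite{gt}.

\begin{theorem}[Green--Tao]\label{GT}
Every set of primes of positive relative upper density contains arithmetic progressions of every length.
\end{theorem}

They suggested that an analog should hold for polynomials over a finite field, and L\^e \cite{le} proved one. Let $\Irr$ be the set of irreducible polynomials in $\Fq[t]$, and for $\A\subset\Irr$ put
$$\overline{d}_{\Irr}(\A)=\limsup_{M\to\infty}\frac{\#\{f\in\A:\deg f<M\}}{\#\{f\in\Irr:\deg f<M\}}.$$

\begin{theorem}[Green--Tao for function fields, L\^e]\label{main}
Let $q$ be a prime power, let $k\geq1$, and let $\A\subset\Irr$ satisfy $\overline{d}_{\Irr}(\A)>0$. Then there are $f,g\in\Fq[t]$ with $g\neq0$ such that $f+cg\in\A$ for every $c\in\Fq[t]$ of degree less than $k$.
\end{theorem}

L\^e's proof transfers a Szemer\'edi theorem to functions bounded by a sieve weight. It requires the weight to satisfy a linear forms condition and a correlation condition, and it finds a bounded model by the Hahn--Banach argument of Gowers \cite{gowers-hb} and Reingold, Trevisan, Tulsiani and Vadhan \cite{rttv}. Conlon, Fox and Zhao \cite{cfz,zhao} later removed the correlation condition from this scheme by a technique called densification. Their account \cite{cfz-exp} is the simplest we know. It consists of a dense model theorem, a counting lemma proved by densification, and a Fourier-analytic evaluation of smoothed Goldston--Y{\i}ld{\i}r{\i}m sums. Kai's extension of Theorem \ref{main} to affine curves \cite{kai} also combines a relative Szemer\'edi theorem with Goldston--Y{\i}ld{\i}r{\i}m estimates. For the integers, the preprint \cite{openai} announces bounds in Szemer\'edi's theorem strong enough to give Theorem \ref{GT} by density alone. We use no quantitative result of that kind.

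Our aim is a simpler proof of Theorem \ref{main}. We keep the strategy of Green and Tao, including the $W$-trick and the generalized von Neumann inequality, and replace three steps.

\begin{enumerate}
\item \emph{Products of dual functions.} One has to control products of arbitrarily many dual functions using a bounded number of linear forms. The correlation condition, and later densification, served to overcome this difficulty. We observe that a uniform function times a dual function is again uniform (Lemma \ref{ideal}). This takes one application of the generalized von Neumann inequality, and it can be iterated.
\item \emph{The bounded model.} We take the $[0,1]$-valued function nearest to the given one in the Gowers norm. The first derivative test shows that it works (Theorem \ref{decomp}). No separation theorem, dual norm or energy increment is needed.
\item \emph{The sieve.} We use Selberg's original weights, written as a sum of products of local factors of mean zero. The linear forms condition then follows from the Chinese remainder theorem and the triangle inequality (Section \ref{S9}).
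\end{enumerate}

We quote three results: the Weierstrass approximation theorem, Gauss's count of irreducible polynomials, and the density Hales--Jewett theorem. As in \cite{le}, the last serves only to give Szemer\'edi's theorem for dense subsets of $\Fq[t]$. Everything else is proved in full, for all $q$ and $k$. The sources of individual ideas are given where they are used.

\section{Outline of the proof and notation}

\subsection{Notation}
We fix $q$ and $k$, and allow all constants to depend on them. Let $\G_n$ be the additive group of polynomials of degree less than $n$, including $0$. Put
$$K=q^k,\qquad r=K-1,\qquad m_0=4^K,$$
and let $c_1,\dots,c_r$ be the non-zero elements of $\G_k$. A \emph{$k$-configuration} is a set $\{f+cg:c\in\G_k\}$ with $g\neq0$.

The letter $P$ denotes a monic irreducible polynomial. For $f\neq0$ we write $|f|=q^{\deg f}$, and $\Phi(f)=|f|\prod_{P\mid f}(1-1/|P|)$ is the number of invertible residues modulo $f$. We write $[j]=\{1,\dots,j\}$, and $\E$ for an average over a finite set.

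Given $N\geq1$, we set
$$X=\G_{N+k},\qquad Y=\G_N.$$
If $c\in\G_k$ and $y\in Y$, then $x\mapsto x+cy$ permutes $X$. So we can work in $\Fq[t]$ itself, with no wraparound. In all averages, $x$ ranges over $X$, and the variables $y,z$ (or their coordinates) range over $Y$. For $\phi:X\to\R$ let
$$T(\phi)=\E_{x,y}\prod_{c\in\G_k}\phi(x+cy).$$

\subsection{Outline of the proof}
There are three ingredients. The first counts configurations in the dense setting.

\begin{theorem}[Szemer\'edi for function fields]\label{sz}
For every $\delta>0$ there is $\gamma(\delta)>0$ such that $T(\psi)\geq\gamma(\delta)$ for every $N$ and every $\psi:X\to[0,1]$ with $\E\psi\geq\delta$.
\end{theorem}

The second replaces the bound $1$ by a pseudorandom measure, a notion defined in Section \ref{S4}.

\begin{theorem}[Relative Szemer\'edi for function fields]\label{relsz}
For every $\delta>0$ there is $\epsilon>0$ with the following property. If $\nu$ is $(\epsilon,N)$-pseudorandom and $\phi:X\to\R$ satisfies $0\leq\phi\leq\nu$ and $\E\phi\geq\delta$, then $T(\phi)\geq\frac12\gamma(\delta/2)$.
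\end{theorem}

The third supplies such a measure.

\begin{theorem}[A majorant for the irreducible polynomials]\label{maj}
For every $\epsilon>0$ there is a monic $W\in\Fq[t]$ with the following property. For every $N\geq1$ and $b\in\Fq[t]$ there is an $(\epsilon,N)$-pseudorandom measure $\nu$ such that
$$\nu(x)\geq\frac{\Phi(W)}{|W|}\cdot\frac{N}{2m_0}$$
whenever $Wx+b$ is irreducible of degree greater than $N/2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} using Theorems \ref{relsz} and \ref{maj}]
There are $q^n/n+O(q^{n/2}/n)$ monic irreducible polynomials of degree $n$ \cite[Theorem 2.2]{rosen}. Hence there is $\eta>0$ such that
\begin{equation}\label{dense}
\#(\A\cap\G_M)\geq\eta q^M/M
\end{equation}
for infinitely many $M$. Put $\delta=\eta/(8m_0)$. Take $\epsilon$ from Theorem \ref{relsz}, and then $W$ from Theorem \ref{maj}.

Let $M$ satisfy (\ref{dense}) and be large in terms of $\eta$ and $W$, and put $N=M-k-\deg W\geq M/2$. Let $\A'$ consist of the elements of $\A\cap\G_M$ of degree greater than $N/2$. There are at least $\eta q^M/(2M)$ of them, and all are coprime to $W$. Each element of $\G_M$ is uniquely of the form $Wx+b$ with $x\in X$ and $b\in\G_{\deg W}$. So for some $b$, the set $B=\{x\in X:Wx+b\in\A'\}$ has
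$$\#B\geq\frac{\eta q^M}{2M\Phi(W)}=\frac{\eta}{2M}\cdot\frac{|W|}{\Phi(W)}\cdot\#X.$$
Let $\nu$ be the measure given by Theorem \ref{maj}, and let $\phi=\frac{\Phi(W)}{|W|}\cdot\frac{N}{2m_0}1_B$. Then $0\leq\phi\leq\nu$ and $\E\phi\geq\delta$, so $T(\phi)\geq\frac12\gamma(\delta/2)$.

Since $\phi\leq N$, at least $\frac12\gamma(\delta/2)q^{2N+k}/N^K$ pairs $(x,y)$ satisfy $x+cy\in B$ for all $c\in\G_k$. At most $q^{N+k}$ of them have $y=0$. For any other pair, $f=Wx+b$ and $g=Wy$ are as required.
\end{proof}

\begin{remark}
Since $W$ depends only on $\eta$, the proof gives $\gg_\eta q^{2M}/M^K$ pairs $(f,g)$ for every large $M$ satisfying (\ref{dense}). This is the order of magnitude noted in \cite{le}.
\end{remark}

Theorem \ref{sz} is proved in Section \ref{S3}, Theorem \ref{relsz} in Sections \ref{S4}--\ref{S7}, and Theorem \ref{maj} in Sections \ref{S8} and \ref{S9}.

\section{Szemer\'edi's theorem in function fields}\label{S3}

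A \emph{combinatorial line} in $\G_k^n$ is a set $\{a+ce:c\in\G_k\}$, where $e\in\{0,1\}^n$ is non-zero and $a\in\G_k^n$ vanishes on the support of $e$. There are fewer than $(K+1)^n$ such lines. We quote the following theorem of Furstenberg and Katznelson \cite{fk}; see also \cite{polymath}.

\begin{theorem}[Density Hales--Jewett]\label{dhj}
For every $\alpha>0$ there is $n$ such that every subset of $\G_k^n$ of density at least $\alpha$ contains a combinatorial line.
\end{theorem}

Theorem \ref{sz} follows by the averaging argument of Varnavides \cite{var}.

\begin{proof}[Proof of Theorem \ref{sz}]
The set $B=\{x:\psi(x)\geq\delta/2\}$ has density at least $\delta/2$ in $X$. Take $n$ from Theorem \ref{dhj} with $\alpha=\delta/4$, and choose $(x,y)\in X\times Y^n$ uniformly at random. The set
$$A=\{a\in\G_k^n:x+a\cdot y\in B\}$$
has expected density at least $\delta/2$. So with probability at least $\delta/4$ it has density at least $\delta/4$, and then it contains a line. Hence some fixed line $\{a+ce\}$ lies in $A$ with probability at least $\frac{\delta}{4}(K+1)^{-n}$. This probability equals $T(1_B)$, because $(x+a\cdot y,\,e\cdot y)$ is uniformly distributed on $X\times Y$. Finally, $T(\psi)\geq(\delta/2)^KT(1_B)$.
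\end{proof}

\begin{remark}
Some input of this kind is unavoidable, since Theorem \ref{main} implies Szemer\'edi's theorem in $\Fq[t]$. Indeed, let $B_n\subset\G_n$ have density at least $\delta$ for infinitely many $n$. Choose a translate $B_n'\subset t^n+\G_n$ of $B_n$ that contains a proportion at least $\delta$ of the monic irreducibles of degree $n$. By Theorem \ref{main}, $\bigcup_nB_n'$ contains a $(k+1)$-configuration $f+\G_{k+1}g$. We may take $f$ to be an element of largest degree, say $n$. Then $\deg(t^kg)\leq n$, so $f+\G_kg\subset B_n'$.
\end{remark}

\section{Pseudorandom measures}\label{S4}

\begin{definition}[Linear forms condition]\label{lfc}
A function $\nu:\Fq[t]\to[0,\infty)$ is an \emph{$(\epsilon,N)$-pseudorandom measure} if
\begin{equation}\label{lf}
\Big|\E_{y\in Y^n}\prod_{i=1}^m\nu(\ell_i(y)+b_i)-1\Big|\leq\epsilon
\end{equation}
whenever $m\leq m_0$, $n\geq1$, $b_1,\dots,b_m\in\Fq[t]$, and $\ell_1,\dots,\ell_m$ are non-zero linear forms with coefficients in $\G_k$, no two of them proportional over $\Fq(t)$.
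\end{definition}

We will use three simple observations. First, (\ref{lf}) remains true if one variable ranges over $X$, since $X$ is a union of cosets of $Y$. Second, distinct forms in which $x$ has coefficient $1$ are never proportional. Third, on expanding the product we see that (\ref{lf}) also holds for
$$\rho=(1+\nu)/2.$$

We will prove Theorem \ref{relsz} by considering a sequence of counterexamples. So, until the end of Section \ref{S7}, we fix a sequence of $(\epsilon,N)$-pseudorandom measures $\nu$ along which $\epsilon\to0$. The integer $N$ and all functions on $X$ may vary along the sequence. The notation $o(1)$ refers to the limit along the sequence, and the symbol $\ll$ and the word ``bounded'' refer to constants that do not vary along it.

\begin{definition}
A function $\phi:X\to\R$ is \emph{dominated} if $|\phi|\ll\rho$ pointwise.
\end{definition}

Bounded functions and $\nu$ are dominated. So are sums of dominated functions, and the product of a dominated function and a bounded one.

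\section{Gowers norms}\label{S5}

We use the version of the Gowers norm \cite{gowers-sz} taken in the directions $c_1,\dots,c_r$. For $x\in X$, $z\in Y^r$ and $S\subset[r]$, write $x_S=x+\sum_{j\in S}c_jz_j$.

\begin{definition}[Gowers norm]
For $h:X\to\R$, define $\|h\|\geq0$ by
$$\|h\|^{2^r}=\E_{x,z}\prod_{S\subset[r]}h(x_S).$$
We call $h$ \emph{uniform} if it is dominated and $\|h\|=o(1)$.
\end{definition}

The right side is non-negative, since for fixed $z_1,\dots,z_{r-1}$ it has the form $\E_{x,z_r}F(x)F(x+c_rz_r)=\E_x(\E_{z_r}F(x+c_rz_r))^2$. We will not need the triangle inequality for $\|\cdot\|$.

\begin{lemma}\label{nu}
The function $\nu-1$ is uniform.
\end{lemma}

\begin{proof}
Expand $\prod_S(\nu(x_S)-1)$. By (\ref{lf}) each term has average $\pm1+o(1)$, and the two signs occur equally often.
\end{proof}

The next result is a case of the generalized von Neumann inequality of Green and Tao (\cite[Proposition 5.3]{gt}, \cite[Proposition 7.1]{gt-lin}), and the method of proof is theirs.

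\begin{proposition}[Generalized von Neumann]\label{gvn}
Let $0\leq m<2^K$, and let $\ell_1,\dots,\ell_m$ be distinct linear forms in $y=(y_1,\dots,y_n)$ with coefficients in $\G_k$. Suppose that there are $e_1,\dots,e_r\in\{0,1\}^n$ such that each $\ell_i$ satisfies $\ell_i(e_j)=c_j$ for at least one $j$. If $h$ is uniform and $\phi_1,\dots,\phi_m$ are dominated, then
$$\E_{x,y}\,h(x)\prod_{i=1}^m\phi_i(x+\ell_i(y))=o(1).$$
In particular, taking $m=0$, we have $\E h=o(1)$.
\end{proposition}

\begin{proof}
Put $\ell_0=0$, $\phi_0=h$ and $a_{ij}=c_j-\ell_i(e_j)\in\G_k$. As $z_j$ ranges over $Y$, the maps
$$\tau_j:(x,y)\mapsto(x+c_jz_j,\ y-z_je_j)$$
form a group of translations of $X\times Y^n$, and $\tau_j$ adds $a_{ij}z_j$ to $x+\ell_i(y)$. Let $I_i=\{j:a_{ij}\neq0\}$. Then $I_0=[r]$, while for $i\geq1$ the hypothesis gives $I_i\neq[r]$ and $\ell_i\neq0$. The forms
$$L_{i,S}=x+\ell_i(y)+\sum_{j\in S}a_{ij}z_j\qquad(0\leq i\leq m,\ S\subset I_i)$$
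are distinct, and there are at most $2^K2^r=m_0/2$ of them. For $0\leq j\leq r$ define
$$J_j=\E_{x,y,z}\prod_{i=0}^m\ \prod_{S\subset I_i\cap[j]}\phi_{i,j}(L_{i,S}),\qquad
\phi_{i,j}=\begin{cases}\phi_i&\text{if }[j]\subset I_i,\\ \rho&\text{otherwise.}\end{cases}$$
The average to be estimated is $J_0$. It suffices to show that $J_{j-1}^2\ll J_j$ for each $j\in[r]$, and that $J_r=o(1)$.

Write the product in $J_{j-1}$ as $AB$, where $A$ collects the factors with $j\notin I_i$. Let $A^*$ be $A$ with every function replaced by $\rho$. Then $|A|\ll A^*$, and $\E A^*=1+o(1)$ by (\ref{lf}). Put $\overline B=\E_{z_j}(B\circ\tau_j)$. The functions $A$, $A^*$ and $\overline B$ are invariant under the maps $\tau_j$. By the Cauchy--Schwarz inequality,
$$J_{j-1}^2=\big(\E A\overline B\big)^2\ll\E A^*\overline B^2=\E A^*B\overline B=\E A^*B\,(B\circ\tau_j)=J_j.$$

For the last step, note that $J_r=\E_{x,z}\,\omega(x,z)\prod_Sh(x_S)$, where
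$$\omega(x,z)=\E_y\prod_{i=1}^m\prod_{S\subset I_i}\rho(L_{i,S}).$$
Let $\Pi=\prod_{S\subset[r]}\rho(x_S)$. By (\ref{lf}), each of $\E\Pi$, $\E\Pi\omega$ and $\E\Pi\omega^2$ is $1+o(1)$. For the third, expand $\omega^2$ using two independent copies of $y$. This gives at most $m_0$ forms, which are distinct because $\ell_i\neq0$ for $i\geq1$. Hence $\E\Pi(\omega-1)^2=o(1)$, and
$$\big|J_r-\|h\|^{2^r}\big|\ll\E\Pi|\omega-1|\leq(\E\Pi)^{1/2}\big(\E\Pi(\omega-1)^2\big)^{1/2}=o(1).$$
As $h$ is uniform, $J_r=o(1)$.
\end{proof}

\section{Gowers anti-uniformity}\label{S6}

\begin{definition}
The \emph{dual function} of $\phi:X\to\R$ is
$$\D\phi(x)=\E_z\prod_{\emptyset\neq S\subset[r]}\phi(x_S).$$
\end{definition}

Thus $\|\phi\|^{2^r}=\E(\phi\,\D\phi)$. Dual functions and the following lemma come from \cite[Section 6]{gt}.

\begin{lemma}\label{bdd}
If $\phi$ is dominated, then $\D\phi$ is bounded.
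\end{lemma}

\begin{proof}
The forms $\sum_{j\in S}c_jz_j$ with $S\neq\emptyset$ have distinct non-empty supports. Applying (\ref{lf}) with all $b_i=x$ gives $|\D\phi(x)|\ll\D\rho(x)\leq1+\epsilon$.
\end{proof}

The next lemma is the key point of the argument.

\begin{lemma}\label{ideal}
If $h$ is uniform and $\phi$ is dominated, then $h\,\D\phi$ is uniform.
\end{lemma}

\begin{proof}
By Lemma \ref{bdd}, $h'=h\,\D\phi$ is dominated. Moreover,
\begin{align*}
\|h'\|^{2^r}&=\E(h\cdot\D\phi\cdot\D h')\\
&=\E_{x,y,y'}\,h(x)\prod_{\emptyset\neq S\subset[r]}\phi\Big(x+\sum_{j\in S}c_jy_j\Big)\,h'\Big(x+\sum_{j\in S}c_jy_j'\Big).
\end{align*}
This involves $2(2^r-1)<2^K$ distinct forms in $(y,y')$. Let $e_j$ be the vector with $y_j=y_j'=1$ and all other coordinates zero. Both forms indexed by $S$ take the value $c_j$ at $e_j$ when $j\in S$. So the average is $o(1)$ by Proposition \ref{gvn}.
\end{proof}

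Write $s_+=\max(s,0)$.

\begin{corollary}\label{plus}
If $\phi$ is dominated, then $\E\big((\nu-1)(\D\phi)_+\big)=o(1)$.
\end{corollary}

\begin{proof}
By Lemmas \ref{nu} and \ref{ideal} and induction, $(\nu-1)(\D\phi)^n$ is uniform for each fixed $n\geq0$, and so has mean $o(1)$. Hence $\E\big((\nu-1)p(\D\phi)\big)=o(1)$ for each fixed real polynomial $p$.

By Lemma \ref{bdd}, $\D\phi$ takes its values in a fixed compact interval. Given $\eta>0$, the Weierstrass theorem provides $p$ with $|p(s)-s_+|\leq\eta$ on this interval. Therefore
$$\big|\E\big((\nu-1)(\D\phi)_+\big)\big|\leq\eta\,\E(\nu+1)+o(1)=2\eta+o(1),$$
and $\eta$ is arbitrary.
\end{proof}

\begin{remark}
Polynomial approximation is used in this way in \cite{gt,gowers-hb,rttv}. The closest relative of Lemma \ref{ideal} that we know is the step in densification which shows that $\nu-1$ is almost orthogonal to a product of two dual functions; see \cite{cfz}, and \cite[Section 2]{shao} for a formulation in these terms. Here the same estimate is applied to an arbitrary uniform function, with the second dual function chosen so that the conclusion is again uniformity.
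\end{remark}

\section{A decomposition and a transference principle}\label{S7}

Decompositions of the following type originate in \cite{gt}. Versions for Gowers norms that need no correlation condition were obtained through densification by Tao and Ziegler \cite{tz} and by Dodos and Kanellopoulos \cite{dk}. Our proof uses the fact that the dual function is the gradient of a power of the Gowers norm. Host and Kra \cite{hk} have used this fact in other variational arguments.

\begin{theorem}[Structure theorem]\label{decomp}
If $0\leq\phi\leq\nu$ on $X$, then $\phi=\psi+h$, where $0\leq\psi\leq1$ and $h$ is uniform.
\end{theorem}

\begin{proof}
Choose $\psi$ in the compact set $[0,1]^X$ so as to minimize $\|\phi-\psi\|$, and put $h=\phi-\psi$. Clearly $h$ is dominated.

For $S\subset[r]$, consider the substitution that sends $x$ to $x_S$ and changes the sign of $z_j$ for $j\in S$. It permutes $X\times Y^r$ and sends each $x_{S'}$ to $x_{S\triangle S'}$. So for every $\theta:X\to\R$,
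$$\frac{d}{ds}\Big|_{s=0}\|h+s\theta\|^{2^r}=\sum_{S}\E_{x,z}\,\theta(x_S)\prod_{S'\neq S}h(x_{S'})=2^r\,\E(\theta\,\D h).$$
Take $\theta$ to be the indicator function of a point $x$. If $\D h(x)>0$, then a small increase in $\psi(x)$ would decrease $\|h\|$. By minimality $\psi(x)=1$, and so $h(x)\leq\nu(x)-1$. Similarly, if $\D h(x)<0$, then $\psi(x)=0$, and so $h(x)\geq0$. Thus $h\,\D h\leq(\nu-1)(\D h)_+$ at every point. By Corollary \ref{plus},
\[
\|h\|^{2^r}=\E(h\,\D h)\leq\E\big((\nu-1)(\D h)_+\big)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{relsz}]
Suppose that the theorem fails for some $\delta$. Then there is a sequence of counterexamples $(\epsilon,N,\nu,\phi)$ with $\epsilon\to0$. Write $\phi=\psi+h$ as in Theorem \ref{decomp}. Since $\E h=o(1)$, we eventually have $\E\psi\geq\delta/2$, and then $T(\psi)\geq\gamma(\delta/2)$ by Theorem \ref{sz}.

Replacing $\phi$ by $\psi$ one factor at a time, we write $T(\phi)-T(\psi)$ as a sum of $K$ averages. Each has one factor $h(x+ay)$ with $a\in\G_k$, and its other factors involve $\phi$ or $\psi$. After the substitution $x\mapsto x-ay$, it takes the form
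$$\E_{x,y}\,h(x)\prod_{i=1}^r\phi_i(x+c_iy),\qquad\phi_i\in\{\phi,\psi\}.$$
This is $o(1)$ by Proposition \ref{gvn}, with $n=1$ and $e_1=\dots=e_r=1$. Hence $T(\phi)\geq\gamma(\delta/2)-o(1)$, a contradiction.
\end{proof}

\begin{remark}
Definition \ref{lfc} asks for more linear forms than the condition in \cite{cfz}, so this argument does not recover the weak hypothesis of that paper. This costs nothing here, as the sieve argument below is the same for any fixed number of forms.
\end{remark}

\section{A measure that majorizes the irreducible polynomials}\label{S8}

Let $w\geq2k$ be an integer, to be chosen large in terms of $\epsilon$, and put
$$W=\prod_{\deg P\leq w}P,\qquad R=\Big\lfloor\frac{N}{2m_0}\Big\rfloor.$$
Let $\Sq$ be the set of monic squarefree polynomials of degree at most $R$ that are coprime to $W$. For $d\in\Sq$ and $f\in\Fq[t]$, define
$$u_d(f)=\prod_{P\mid d}u_P(f),\qquad
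u_P(f)=\begin{cases}-1&\text{if }P\mid f,\\ 1/(|P|-1)&\text{otherwise.}\end{cases}$$
We have $|u_P|\leq1$, and averaging over the residues modulo $P$ gives
\begin{equation}\label{moments}
\E u_P=0,\qquad\E u_P^2=\frac1{|P|-1},\qquad\E|u_P|=\frac2{|P|}.
\end{equation}
Our measure is
$$\nu(x)=\frac1H\Big(\sum_{d\in\Sq}u_d(Wx+b)\Big)^2,\qquad\text{where } H=\sum_{d\in\Sq}\frac1{\Phi(d)}.$$
This is Selberg's sieve weight \cite{selberg}. The inner sum is the analog of the truncated Ramanujan expansion $\lambda_R$ of the von Mangoldt function, whose triple correlations were computed by Goldston and Y{\i}ld{\i}r{\i}m \cite{gy}.

\begin{proof}[Proof of Theorem \ref{maj}, assuming that $\nu$ is pseudorandom]
Let $Wx+b$ be irreducible of degree greater than $N/2\geq R$. Then $u_d(Wx+b)=1/\Phi(d)$ for all $d\in\Sq$, so $\nu(x)=H$.

For $d\in\Sq$, expanding geometric series shows that $\frac{|W|}{\Phi(W)}\cdot\frac1{\Phi(d)}$ is the sum of $1/|f|$ over the monic $f$ whose irreducible factors of degree greater than $w$ are exactly those of $d$. Every monic $f$ of degree at most $R$ occurs for some $d\in\Sq$. Therefore
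\[
\frac{|W|}{\Phi(W)}\,H\geq\sum_{\substack{f\text{ monic}\\ \deg f\leq R}}\frac1{|f|}=R+1\geq\frac{N}{2m_0}.\qedhere
\]
\end{proof}

\section{The linear forms condition}\label{S9}

It remains to prove the following.

\begin{proposition}
If $w$ is large enough in terms of $\epsilon$, then $\nu$ is $(\epsilon,N)$-pseudorandom for all $N$ and $b$.
\end{proposition}

\begin{proof}
Take $\ell_i$ and $b_i$ as in Definition \ref{lfc}, and put $F_i=W(\ell_i(y)+b_i)+b$. Every $P$ below has degree greater than $w$, and we note that
\begin{equation}\label{tail}
\sum_{\deg P>w}|P|^{-2}\leq\sum_{j>w}q^{-j}\leq q^{-w}.
\end{equation}
Expanding the squares, we get
\begin{equation}\label{expand}
H^m\,\E_y\prod_{i=1}^m\nu(\ell_i(y)+b_i)=\sum_{d_1,d_1',\dots,d_m,d_m'\in\Sq}\E_y\prod_{i=1}^mu_{d_i}(F_i)\,u_{d_i'}(F_i).
\end{equation}

Fix a term on the right. The polynomial $\prod_id_id_i'$ has degree at most $2mR\leq N$, so $y\in Y^n$ is exactly equidistributed modulo it. By the Chinese remainder theorem, the term equals the product, over the $P$ dividing this polynomial, of
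$$E_P=\E_{y\bmod P}\prod_{i=1}^mu_P(F_i)^{v_i},$$
where $v_i\in\{0,1,2\}$ is the exponent of $P$ in $d_id_i'$.

The coefficients of the $\ell_i$, and the $2\times2$ minors formed from them, have degree less than $2k\leq w$. So the $\ell_i$ remain non-zero and pairwise non-proportional modulo $P$. As $P\nmid W$, the residues $F_i\bmod P$ are uniformly distributed and pairwise independent. Call $P$ \emph{shared} if $v_i>0$ for at least two indices $i$. From (\ref{moments}) we obtain the following.
\begin{itemize}
\item If $P$ is shared, say $v_i,v_j>0$ with $i\neq j$, then
$$|E_P|\leq\E\,|u_P(F_i)|\,|u_P(F_j)|=4/|P|^2.$$
\item If $v_i>0$ for only one $i$, then $E_P=0$ when $v_i=1$, and $E_P=1/(|P|-1)$ when $v_i=2$.
\end{itemize}
Hence, in a non-zero term, $d_i$ and $d_i'$ have the same unshared factors. If $a_i\in\Sq$ is the product of these factors, the term equals
$$\prod_{i=1}^m\frac1{\Phi(a_i)}\prod_{P\text{ shared}}E_P.$$

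Consider first the non-zero terms in which some $P$ is shared. Such a term is determined by $a_1,\dots,a_m$, by the non-empty set of shared $P$, and by specifying which of $d_1,d_1',\dots,d_m,d_m'$ each shared $P$ divides. The last choice can be made in at most $4^m$ ways for each $P$. By (\ref{tail}), the sum of the absolute values of these terms is at most
$$H^m\Big(\prod_{\deg P>w}\Big(1+\frac{4^{m+1}}{|P|^2}\Big)-1\Big)\leq H^m\big(\exp(4^{m+1}q^{-w})-1\big).$$

The remaining terms add up to the sum of $\prod_i1/\Phi(a_i)$ over pairwise coprime $a_1,\dots,a_m\in\Sq$. Without the coprimality condition this sum would be $H^m$. For each $P$ we have
$$\sum_{a\in\Sq,\ P\mid a}\frac1{\Phi(a)}\leq\frac{H}{|P|-1}\leq\frac{2H}{|P|}.$$
So by (\ref{tail}), the tuples that are not pairwise coprime contribute at most $4\binom m2q^{-w}H^m$.

Altogether, (\ref{expand}) equals $H^m(1+O(q^{-w}))$, where the implied constant depends only on $m_0$. This gives (\ref{lf}) once $w$ is large in terms of $\epsilon$.
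\end{proof}

This completes the proof of Theorem \ref{maj}, and hence of Theorem \ref{main}.

\end{document}
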